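\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{A formula for the polar duality of strangely dual singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
W.~Ebeling proved that Arnold's strange duality, together with its extension
to complete intersections, is realized by a polar duality of Newton polyhedra.
His proof computes and examines a matrix in each of 37 cases. We observe that
all these matrices are given by one formula, a matrix of rank one plus a
symmetric $2\times 2$ block, and we deduce the theorem from this formula.
\end{abstract}

\section*{Introduction}

The strange duality of V.~I.~Arnold \cite{Arnold75} is an involution on the 14
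exceptional unimodal singularities. W.~Ebeling and C.~T.~C.~Wall \cite{EW85}
extended it to certain bimodal and complete intersection singularities.
M.~Kobayashi \cite{Kobayashi} connected Arnold's duality with the polar duality
of polytopes, which underlies the mirror construction of V.~Batyrev
\cite{Batyrev94}. Ebeling \cite[Theorem~1]{Ebeling98} sharpened this result and
proved it for the extended duality: a unimodular matrix $A$ with positive
entries carries the Newton polyhedron of a singularity to the polar dual of the
full Newton polyhedron of its partner. His proof finds $A$ from a linear system
and verifies its properties separately in each of 37 cases.

Arnold's duality can also be described by the transposition of exponent
matrices introduced by P.~Berglund and T.~H\"ubsch \cite{BH93}, as T.~Kawai and
S.-K.~Yang \cite{KY95} noticed. Ebeling and A.~Takahashi \cite{ET16,ET21} have
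treated the extended duality from this point of view. For the unimodal
singularities, Y.~Katase \cite{Katase19} recovered the matrices $A$ by a finite
enumeration.

In this paper we prove Ebeling's theorem by writing $A$ down. The 37 cases fill
four squares, $37=4^2+4^2+2^2+1^2$, and the duality reflects each square in its
diagonal. Each row carries a vector $\ell$ and each square a symmetric
$2\times2$-matrix $H$, and
$$A=\ell^\ast\ell^T+\begin{pmatrix}0&0\\0&H\end{pmatrix},$$
where $\ell$ belongs to the singularity and $\ell^\ast$ to its dual. This
matrix is visibly positive and unimodular, and the duality transposes it. Since
the theorem concerns a list of polynomials, the list has to be read once; we do
so to see that a monomial substitution makes all entries of a column equal. The
only remaining computation consists of a few vector additions, which are
printed in full. No linear system is solved, and no weight systems or Newton
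diagrams have to be computed and compared.

The grouping into series is that of Arnold and Wall, and the squares enlarge
the layers of Arnold's pyramid of the 14 singularities (see \cite{Arnold75} and
also \cite{EW85,ET21a}). We claim no novelty for this arrangement. The way in
which we read off the weights and the dual Newton diagram from $A$ follows the
hypersurface case in \cite[Lemma~1 and Proposition~1]{Ebeling06}. The formula
for $A$ appears to be new. The proof takes from \cite{Ebeling98} only the
definitions and the list of polynomials.

\section{Newton diagrams}
\label{Sect1}

Vectors are columns, $e_1,e_2,e_3$ is the standard basis of $\RR^3$, and
$\langle\ ,\ \rangle$ is the standard scalar product. An integral vector is
{\em primitive} if its entries have greatest common divisor 1.

The singularities in question are hypersurfaces $f(x,y,z)=0$ (classes a) and b)
of \cite{Ebeling98}) or complete intersections $g=f=0$ in $\CC^4$ with a
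binomial $g(x,y,z,t)$ (classes c), d), e)). This gives the four {\em types} of
Table~\ref{Table1}. Let $n\in\{3,4\}$ be the number of variables. We represent
$x,y,z$ by their exponent vectors $b_j=e_j$, $j=1,2,3$. If $n=4$, then $g=0$
expresses $t$ as a Laurent monomial in $x,y,z$, with exponent vector $b_4$. The
table lists the inner normals $v_1,\ldots,v_m$ of the cone $C$ spanned by
$b_1,\ldots,b_n$, and a vector $k$, so that
\begin{equation}\label{eq:cone}
C=\{\nu\in\RR^3 \mid \langle\nu,v_i\rangle\geq0 \mbox{ for all } i\},
\qquad \langle k,v_i\rangle=1 \mbox{ for all } i.
\end{equation}

\begin{table}[ht]\centering
\caption{The four types}\label{Table1}
\smallskip
$\begin{array}{|c|c|c|c|c|l|}\hline
\mbox{Type}&\mbox{Rows of Table~\ref{Table2}}&g&b_4&k&v_1,\ldots,v_m\\ \hline
\mbox{a), b)}&E,Z,Q,W,S,U&-&-&(1,1,1)&(1,0,0),\ e_2,\ e_3\\
\mbox{c)}&J',K'&xt-y^2&(-1,2,0)&(0,1,1)&(2,1,0),\ e_2,\ e_3\\
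\mbox{d)}&L,M&xt-yz&(-1,1,1)&(0,1,1)&(1,0,1),\ (1,1,0),\ e_2,\ e_3\\
\mbox{e)}&I&x^3-yt&(3,-1,0)&(1,0,1)&(1,0,0),\ (1,3,0),\ e_3\\ \hline
\end{array}$
\end{table}

\noindent{\bf Definition } A {\em reduced weight system} of a given type is a
tuple ${\bf w}=(w_1,\ldots,w_n;N)$ of positive integers such that
$\omega:=(w_1,w_2,w_3)$ is primitive and $w_j=\langle\omega,b_j\rangle$ for all
$j$. (For $n=4$ the last condition says that $g$ is weighted homogeneous.) Its
{\em full Newton diagram} is
$$\Delta({\bf w}):=\conv\Big\{\frac{N}{w_1}b_1,\ldots,\frac{N}{w_n}b_n\Big\}
=\{\nu\in C\mid\langle\omega,\nu\rangle=N\}.$$

Each of the 37 cases of \cite[Table~1]{Ebeling98} consists of a singularity,
its reduced weight system ${\bf w}$, and a Laurent polynomial $p(x,y,z)$. The
exponent vectors $\nu_1,\ldots,\nu_r$ of $p$ satisfy
$\langle\omega,\nu_i\rangle=N$, and their convex hull is the {\em Newton
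diagram} $\Gamma(p)$. We shall not need the numerical values of the weights.

The polynomials are reproduced in Table~\ref{Table2} in the form $p=h+q$. The
part $q$ is common to a row, and $h$ stands next to the name of the
singularity. We number the monomials in the order written, those of $h$ first.
The duality of \cite{Ebeling98} exchanges the entry in row $R$ and column $R'$
with the entry in row $R'$ and column $R$. As there, the singularities
$W_{1,0}$, $S_{1,0}$, $K'_{1,0}$, $L_{1,0}$ occur twice, with different
polynomials and different duals. An asterisk marks the data of the dual entry.
The type of an entry depends only on its row, so the type of its dual depends
only on its column.

\begin{table}[ht]\centering\small
\caption{The Laurent polynomials $p=h+q$}\label{Table2}
\smallskip
\setlength{\arraycolsep}{3.5pt}
\renewcommand{\arraystretch}{1.2}
$\begin{array}{|c|c|c|c|l|l|l|l|}\hline
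 &\ell&\delta&q&E&Z&Q&J'\\ \hline
E&(1,2,3)&6&y^3+z^2&E_{12}:x^7&E_{13}:x^5y&E_{14}:x^4z&J_{3,0}:x^6y\\
Z&(1,1,2)&4&xy^3+z^2&Z_{11}:x^5&Z_{12}:x^4y&Z_{13}:x^3z&Z_{1,0}:x^5y\\
Q&(1,1,1)&3&y^3+xz^2&Q_{10}:x^4&Q_{11}:x^3y&Q_{12}:x^3z&Q_{2,0}:x^4y\\
J'&(1,1,1)&2&x^{-1}y^3+z^2&J'_9:x^3&J'_{10}:x^2y&J'_{11}:x^2z&J'_{2,0}:x^3y\\
\hline
\multicolumn{3}{|c|}{F}&y^3+z^2&x&xy&xz&x^2y\\ \hline\hline
 &\ell&\delta&q&W&S&K'&L\\ \hline
W&(1,1,2)&4&z^2+y^2z&W_{12}:x^5&W_{13}:x^4y&W_{1,0}:x^6&W_{1,0}:x^3y^2+x^3z\\
S&(1,1,1)&3&xz^2+y^2z&S_{11}:x^4&S_{12}:x^3y&S_{1,0}:x^5&S_{1,0}:x^2y^2+x^3z\\
K'&(1,1,1)&2&z^2+x^{-1}y^2z&K'_{10}:x^3&K'_{11}:x^2y&K'_{1,0}:x^4&
  K'_{1,0}:xy^2+x^2z\\
L&(1,1,1)&2&z^2+x^{-1}y^2z&L_{10}:x^3&L_{11}:x^2y&L_{1,0}:x^4&
  L_{1,0}:xy^2+x^2z\\ \hline
\multicolumn{3}{|c|}{F}&z^2+y^2z&x&xy&x^2&xy^2+xz\\ \hline\hline
 &\ell&\delta&q&U&\multicolumn{3}{l|}{M}\\ \hline
U&(1,1,1)&3&y^2z+yz^2&U_{12}:x^4&\multicolumn{3}{l|}{U_{1,0}:x^3z+x^3y}\\
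M&(1,1,1)&2&x^{-1}y^2z+x^{-1}yz^2&M_{11}:x^3&
  \multicolumn{3}{l|}{M_{1,0}:x^2z+x^2y}\\ \hline
\multicolumn{3}{|c|}{F}&y^2z+yz^2&x&\multicolumn{3}{l|}{xz+xy}\\ \hline\hline
 &\ell&\delta&q&\multicolumn{4}{l|}{I}\\ \hline
I&(1,1,1)&2&yz&\multicolumn{4}{l|}{I_{1,0}:x^3+x^3y^{-3}z^3}\\ \hline
\multicolumn{3}{|c|}{F}&yz&\multicolumn{4}{l|}{x+xy^{-3}z^3}\\ \hline
\end{array}$
\end{table}

We have added to each row a vector $\ell=(1,\ell_2,\ell_3)$ and the number
$\delta=\langle\ell,k\rangle$. (In the hypersurface rows, $(\ell;\delta)$ is the
familiar weight system of a simple elliptic singularity.) The one fact to be
read from the table is that
\begin{equation}\label{eq:column}
F:=x^{-\delta}\,p(x,\,x^{\ell_2}y,\,x^{\ell_3}z)
\quad\mbox{depends only on the column.}
\end{equation}
Indeed, the exponents of $y$ and $z$ do not change down a column. For the
weights $\ell$, the part $q$ has degree $\delta$, and $h$ has degree $\delta+2$
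in the columns $J'$, $K'$ and degree $\delta+1$ elsewhere. The two parts of $F$
are printed at the foot of each square.

\section{Polar duality}
\label{Sect2}

\noindent{\bf Definition } (cf.\ \cite{Kobayashi,Ebeling98}) Put $u_0:=-k$ and
$u_i:=\nu_i-k$ for $i=1,\ldots,r$. The {\em Newton polyhedron} and the {\em full
Newton polyhedron} are
$$\tilde\Gamma(p):=\conv\{u_0,u_1,\ldots,u_r\},\qquad
\tilde\Delta({\bf w}):=\conv(\Delta({\bf w})\cup\{0\})-k.$$
The {\em polar dual} of a set $B\subset\RR^3$ is
$B^\circ:=\{v\mid\langle u,v\rangle\geq-1 \mbox{ for all } u\in B\}$.

\addvspace{3mm}

Let ${\bf w}$ be any reduced weight system and put
$w_0:=N-\langle\omega,k\rangle$. By (\ref{eq:cone}), $\tilde\Delta({\bf w})$ is
given by the inequalities $\langle u,v_i\rangle\geq-1$ and
$\langle u,\omega\rangle\leq w_0$. If $w_0\leq0$, its polar dual contains the
ray through $-\omega$ and is unbounded. If $w_0>0$, then
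\begin{equation}\label{eq:polar}
\tilde\Delta({\bf w})^\circ=\conv\{v_0,v_1,\ldots,v_m\},\qquad
v_0:=-\omega/w_0 .
\end{equation}
For the polytope on the right has the bounded polar dual
$\tilde\Delta({\bf w})$, so it contains the origin and equals its double polar
dual.

We shall see that $w_0=1$, and hence $v_0=-\omega$, for all entries of
Table~\ref{Table2}. Following \cite{Ebeling98}, we move $v_0$ to the origin and
consider the opposite face
$$\nabla:=\conv\{v_1+\omega,\ldots,v_m+\omega\}.$$
An integral matrix is {\em unimodular} if its determinant is $\pm1$.

\begin{theorem}[Ebeling]\label{thm:main}
Let $p$ and ${\bf w}$ belong to an entry of Table~\ref{Table2}, and let
$p^\ast$ and ${\bf w}^\ast$ belong to the dual entry.
\begin{itemize}
\item[\rm(i)] We have $N^\ast=N$ and $r=m^\ast$. There is a unimodular matrix
$A$ with positive entries which maps $\tilde\Gamma(p)$ onto
$\tilde\Delta({\bf w}^\ast)^\circ$ and satisfies $Au_i=v_i^\ast$ for
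$i=1,\ldots,r$.
\item[\rm(ii)] With respect to the basis of $\RR^3$ formed by the rows of $A$,
the polygon $\nabla$ is the Newton diagram $\Gamma(p^\ast)$.
\item[\rm(iii)] The pair $({\bf w}^\ast,A)$ is unique. More precisely, let
${\bf w}'$ be a reduced weight system of any type, and let a unimodular matrix
$A'$ map $\tilde\Gamma(p)$ onto $\tilde\Delta({\bf w}')^\circ$ and
$\{u_1,\ldots,u_r\}$ onto $\{v'_1,\ldots,v'_{m'}\}$. Then ${\bf w}'$ has the
type and the degree of ${\bf w}^\ast$. If $A'u_i=v'_i$ for $i=1,\ldots,r$, then
$({\bf w}',A')=({\bf w}^\ast,A)$. In general the two pairs differ only by a
permutation $\pi$ of the variables:
$$w'_j=w^\ast_{\pi(j)},\qquad (A')^Tb^\ast_j=A^Tb^\ast_{\pi(j)}
\qquad(j=1,\ldots,n^\ast).$$
\end{itemize}
\end{theorem}

\noindent{\em Proof. } Attach to the four squares of Table~\ref{Table2}, in
order, the symmetric matrices
$$H=\begin{pmatrix}1&1\\1&2\end{pmatrix},\quad
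\begin{pmatrix}0&1\\1&1\end{pmatrix},\quad
\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
\begin{pmatrix}0&1\\1&1\end{pmatrix},$$
and define
\begin{equation}\label{eq:A}
A:=\ell^\ast\ell^T+\begin{pmatrix}0&0\\0&H\end{pmatrix}.
\end{equation}
The entries of $A$ are positive integers, and the matrix of the dual entry is
$A^T$. The first row of $A$ is $(1,\ell_2,\ell_3)$, and subtracting multiples of
it from the other two rows gives $\det A=\det H=\pm1$.

\addvspace{2mm}

{\em The vertices.} Let $x^\alpha y^\beta z^\gamma$ be the $i$-th monomial of
$F$. By the definition of $F$ we have
$\alpha=\langle\ell,\nu_i\rangle-\delta=\langle\ell,u_i\rangle$, and the last
two coordinates of $u_i$ form the vector $\bar u_i=(\beta-k_2,\gamma-k_3)$.
Hence
$$Au_i=\alpha\,\ell^\ast+(0,H\bar u_i).$$
Here $(k_2,k_3)$ is $(1,1)$ in the first three squares and $(0,1)$ in the last.
So by (\ref{eq:column}) the right-hand side depends only on the column.

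For the monomials coming from $q$ we have $\alpha=0$, and in the four squares
the vectors $\bar u_i$ are
$$(2,-1),\,(-1,1);\qquad(-1,1),\,(1,0);\qquad(1,0),\,(0,1);\qquad(1,0).$$
They are the columns of $H^{-1}$, only the second one occurring in the last
square. So we obtain $e_2,e_3$ in the first three squares and $e_3$ in the last.
The monomials coming from $h$ give
{\small
$$\begin{array}{lll@{\qquad}lll}
E&x&(1,2,3)-(0,2,3)=(1,0,0)&  L&xy^2&(1,1,1)-(0,1,0)=(1,0,1)\\
Z&xy&(1,1,2)-(0,1,2)=(1,0,0)&  &xz&(1,1,1)-(0,0,1)=(1,1,0)\\
Q&xz&(1,1,1)-(0,1,1)=(1,0,0)& U&x&(1,1,1)-(0,1,1)=(1,0,0)\\
J'&x^2y&(2,2,2)-(0,1,2)=(2,1,0)& M&xz&(1,1,1)-(0,1,0)=(1,0,1)\\
W&x&(1,1,2)-(0,1,2)=(1,0,0)&   &xy&(1,1,1)-(0,0,1)=(1,1,0)\\
S&xy&(1,1,1)-(0,1,1)=(1,0,0)& I&x&(1,1,1)-(0,1,1)=(1,0,0)\\
K'&x^2&(2,2,2)-(0,1,2)=(2,1,0)& &xy^{-3}z^3&(1,1,1)+(0,2,-1)=(1,3,0).
\end{array}$$}%
These are the remaining vectors of Table~\ref{Table1}. Thus $r=m^\ast$ and,
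applying the result also to the dual entry,
\begin{equation}\label{eq:vertices}
Au_i=v_i^\ast\quad(1\leq i\leq m^\ast),\qquad
A^Tu_i^\ast=v_i\quad(1\leq i\leq m).
\end{equation}
In particular $u_1,\ldots,u_r$ span $\RR^3$. We make no further use of
Table~\ref{Table2}.

\addvspace{2mm}

{\em The weights.} For $i=1,\ldots,r$ we have $\langle\omega,u_i\rangle=w_0$
and $\langle A^Tk^\ast,u_i\rangle=\langle k^\ast,v_i^\ast\rangle=1$. Therefore
$\omega=w_0A^Tk^\ast$. Both $\omega$ and $A^Tk^\ast$ have positive integer
entries and $\omega$ is primitive, so the integer $w_0$ equals $1$. The same
holds for the dual entry. Hence
\begin{equation}\label{eq:weights}
\omega=A^Tk^\ast,\qquad\omega^\ast=Ak,\qquad
N=1+\langle k^\ast,Ak\rangle=N^\ast .
\end{equation}
In particular $Au_0=-\omega^\ast=v_0^\ast$, and (i) follows from
(\ref{eq:polar}) and (\ref{eq:vertices}). Moreover,
$$v_i+\omega=A^T(u_i^\ast+k^\ast)=A^T\nu_i^\ast .$$
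So the coordinate vector of $v_i+\omega$ with respect to the rows of $A$ is
$\nu_i^\ast$, which proves (ii).

\addvspace{2mm}

{\em Uniqueness.} The points $v_1^\ast,\ldots,v_r^\ast$ are the vertices of a
triangle or parallelogram in the plane $\langle k^\ast,\cdot\,\rangle=1$, which
does not contain $v_0^\ast$. By (i), the points $u_0,\ldots,u_r$ are therefore
exactly the vertices of $\tilde\Gamma(p)$.

Let $({\bf w}',A')$ be as in (iii). Since $\tilde\Delta({\bf w}')^\circ$ is
bounded, $w'_0>0$. By (\ref{eq:polar}) the remaining vertex $u_0$ must go to
$v'_0$, that is, $\omega'=w'_0A'k$. As $\omega'$ is primitive, $w'_0=1$. Thus
the unimodular matrix $P:=A'A^{-1}$ maps $\omega^\ast$ to $\omega'$ and
$\{v_1^\ast,\ldots,v_r^\ast\}$ onto $\{v'_1,\ldots,v'_{m'}\}$. Type d) has
$m=4$, and the other three types have $m=3$ and $|\det(v_1,v_2,v_3)|=1,2,3$
respectively. So the types agree. By (\ref{eq:cone}) we get
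$P^Tk^\ast=k^\ast$, whence $N'=1+\langle P\omega^\ast,k^\ast\rangle=N^\ast$. If
$A'$ respects the numbering, then $P$ fixes every $v_i^\ast$ and is the
identity.

In general $P^T$ maps the cone $C^\ast$ of the dual entry onto itself, so it
permutes the primitive vectors on its edges. These are all the $b^\ast_j$,
except $b^\ast_2=(b^\ast_1+b^\ast_4)/2$ in type c) and
$b^\ast_1=(b^\ast_2+b^\ast_4)/3$ in type e). In both exceptions the sum in
brackets is the only sum of two distinct edge vectors which is not primitive,
so $P^T$ fixes it. Hence $P^Tb^\ast_j=b^\ast_{\pi(j)}$ for a permutation $\pi$.
This gives $w'_j=\langle P\omega^\ast,b_j^\ast\rangle=w^\ast_{\pi(j)}$ and
$(A')^Tb_j^\ast=A^TP^Tb_j^\ast=A^Tb^\ast_{\pi(j)}$, as required.
\hfill$\Box$

\addvspace{3mm}

The permutation in (iii) cannot be omitted. For $U_{12}$, exchanging the last
two rows of $A$ gives a second matrix with the same weight system $(3,4,4;12)$.
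The uniqueness assertion of \cite[Theorem~1]{Ebeling98} is therefore to be
understood either with the vertices numbered, as in the proof given there, or up
to renaming the variables. Part (iii) establishes both readings, without
assuming that $A'$ is positive or that $N'=N$.

Formula (\ref{eq:A}) yields the ten matrices of \cite[Table~2]{Ebeling98} and
their transposes. It also explains why several singularities share a matrix
there: the rows $Q,J'$ have the same vector $\ell$, and so do the rows $S,K',L$
and the rows $U,M$.

\begin{thebibliography}{99}

\bibitem{Arnold75} V.~I.~Arnold: Critical points of smooth functions and their
normal forms. Russian Math.\ Surveys {\bf 30}:5 (1975), 1--75.

\bibitem{Batyrev94} V.~V.~Batyrev: Dual polyhedra and mirror symmetry for
Calabi-Yau hypersurfaces in toric varieties. J.~Algebraic Geom.\ {\bf 3} (1994),
493--535.

\bibitem{BH93} P.~Berglund, T.~H\"ubsch: A generalized construction of mirror
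manifolds. Nuclear Phys.~B {\bf 393} (1993), 377--391.

\bibitem{Ebeling98} W.~Ebeling: Strange duality and polar duality. J.~London
Math.\ Soc.\ (2) {\bf 61} (2000), 823--834. arXiv:math/9803066 (we use the
numbering of the arXiv version).

\bibitem{Ebeling06} W.~Ebeling: Mirror symmetry, Kobayashi's duality, and
Saito's duality. Kodai Math.~J. {\bf 29} (2006), 319--336. arXiv:math/0507134.

\bibitem{ET16} W.~Ebeling, A.~Takahashi: Strange duality between hypersurface
and complete intersection singularities. Arnold Math.~J. {\bf 2} (2016),
277--298. arXiv:1508.02226.

\bibitem{ET21a} W.~Ebeling, A.~Takahashi: Graded matrix factorizations of size
two and reduction. arXiv:2101.05075.

\bibitem{ET21} W.~Ebeling, A.~Takahashi: Strange duality between the quadrangle
complete intersection singularities. arXiv:2102.08010.

\bibitem{EW85} W.~Ebeling, C.~T.~C.~Wall: Kodaira singularities and an extension
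of Arnold's strange duality. Compositio Math.\ {\bf 56} (1985), 3--77.

\bibitem{Katase19} Y.~Katase: A new characterization of exceptional unimodal
singularities. arXiv:1902.01751.

\bibitem{KY95} T.~Kawai, S.-K.~Yang: Duality of orbifoldized elliptic genera.
Progr.\ Theoret.\ Phys.\ Suppl.\ {\bf 118} (1995), 277--297.
arXiv:hep-th/9408121.

\bibitem{Kobayashi} M.~Kobayashi: Duality of weights, mirror symmetry and
Arnold's strange duality. Tokyo J.~Math.\ {\bf 31} (2008), 225--251.
arXiv:alg-geom/9502004.

\end{thebibliography}

\end{document}
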